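\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{Flexibility of the Navier--Stokes equations\\ beyond the one-scale regularity criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regularity criteria at one scale for the 3D Navier--Stokes equations are known in the norms $L^p_tL^q_x$ with $2/p+3/q<2$. We show that arbitrarily close to this range the equations impose no constraint other than incompressibility. For every $q<\infty$, smooth solutions of the unforced equations in the unit cylinder are dense in the space of all divergence-free fields in $L^1_tL^q_x$. Moreover, the singularity of any smooth solution that blows up also occurs, unchanged, in a suitable weak solution of arbitrarily small $L^1_tL^q_x$ norm. Consequently, an $\varepsilon$-regularity criterion without pressure in one of these norms would imply global regularity, and it is false if an arbitrarily small smooth force is allowed.
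\end{abstract}

\section{Introduction}

We study the three-dimensional incompressible Navier--Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=f,\qquad \Div u=0,
\end{equation}
for the velocity $u$ and the pressure $\Pi$. Unless otherwise stated, $f\in C_c^\infty(\R^3\times\R)$ is a fixed force. The main case is $f=0$.

The local regularity theory of \eqref{NS} deals with suitable weak solutions \cite{CKN}. These satisfy
\begin{equation}\label{lei}
2\iint|\nabla u|^2\phi\le\iint |u|^2(\phi_t+\Delta\phi)+(|u|^2+2\Pi)\,u\cdot\nabla\phi+2f\cdot u\,\phi
\end{equation}
for all test functions $\phi\ge0$. Let $B(r)$ be the ball of radius $r$ about the origin, and put
\[
Q(r)=B(r)\times(-r^2,0),\qquad L^{p,q}(Q(r))=L^p(-r^2,0;L^q(B(r))).
\]
The point $(0,0)$ is \emph{regular} if $u$ is bounded in some $Q(r)$, and \emph{singular} otherwise.

For $f=0$, the point $(0,0)$ is regular when $u$ is small in $L^3(Q(1))$ and $\Pi$ is small in $L^{3/2}(Q(1))$; see Lin \cite{Lin}. Two of the questions of Kukavica recorded in \cite{JWZ} ask whether the exponent can be lowered and whether the pressure can be omitted. Guevara and Phuc \cite{GP} lowered the exponents, and He, Wang and Zhou \cite{HWZ} reached the range
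\begin{equation}\label{range}
2/p+3/q<2
\end{equation}
for $\|u\|_{L^{p,q}}$, with a pressure small in $L^1$. Wolf \cite{Wolf} omitted the pressure. His result is the case $p=q=3$ of the statement
\begin{equation}\label{crit}
\|u\|_{L^{p,q}(Q(1))}\le\varepsilon\quad\Longrightarrow\quad (0,0)\text{ is regular}.
\end{equation}
This was then proved for $p=\infty$, $q>3/2$ by Chae and Wolf \cite{CW}, for $p=q=20/7$ by Jiu, Wang and Zhou \cite{JWZ}, and for $p=q>5/2$ by Wang, Wu and Zhou \cite{WWZ}. Kwon \cite{Kwon} obtained further mixed norms within \eqref{range}.

The question behind these works is how weak the norm in \eqref{crit} may be. For passive scalars with divergence-free drift, the examples of Albritton and Dong \cite{AD} show that the number $2$ in \eqref{range} is a barrier. For \eqref{NS}, the failure of an estimate would not settle the matter, because \eqref{crit} asserts only that a solution is not singular. We treat the pairs $(p,q)=(1,q)$ with $q<\infty$. They approach the boundary of \eqref{range} as $q\to\infty$.

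Our first result says that the fluid in a ball can be brought close to any state, from outside the ball, at an arbitrarily small cost in $L^{1,q}$. Let $H^\infty=\bigcap_kH^k(\R^3)$, and let $\HH$ be the space of divergence-free fields in $H^\infty$. A \emph{controlled solution} on $[a,b]$ is a solution $u\in C^\infty([a,b];\HH)$ of \eqref{NS} with $f$ replaced by $f+g$, where
\[
g\in C_c^\infty((a,b);H^\infty),\qquad g=0\ \text{ in } B(1)\times(a,b).
\]
In $B(1)$ it is therefore a smooth solution of \eqref{NS} itself.

\begin{prop}\label{steer}
Let $2\le q<\infty$, $u_0,u_1\in\HH$, $t_0\in\R$ and $\eta>0$. For every sufficiently small $\tau>0$ there is a controlled solution on $[t_0,t_0+\tau]$ with $u(t_0)=u_0$ and
\[
\|u(t_0+\tau)-u_1\|_{L^q(\R^3)}+\int_{t_0}^{t_0+\tau}\|u(t)\|_{L^q(\R^3)}\,dt\le\eta .
\]
\end{prop}

From it we deduce our two main results.

\begin{theorem}\label{dense}
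Let $1\le q<\infty$ and $\eta>0$, and let $v\in L^{1,q}(Q(1))$ be any divergence-free field. There is a solution $(u,\Pi)\in C^\infty(\overline{Q(1)})$ of \eqref{NS} with $u(\cdot,-1)=0$ and
\[
\|u-v\|_{L^{1,q}(Q(1))}\le\eta .
\]
\end{theorem}

\begin{theorem}\label{glue}
Let $1\le q<\infty$, $\eta>0$ and $-1<t_*<0$. Let $(U,P)$ be a smooth solution of \eqref{NS} in $B(2)\times(-1,0)$ which is a suitable weak solution in $Q(1)$. There is a suitable weak solution $(u,\Pi)$ in $Q(1)$, with the same force, such that
\[
(u,\Pi)=(U,P)\ \text{ in }B(1)\times(t_*,0),\qquad \int_{-1}^{t_*}\|u(t)\|_{L^q(B(1))}\,dt\le\eta .
\]
\end{theorem}

Here $U$ may blow up at $t=0$. This has the following consequences for \eqref{crit}. Part (ii) uses the blow-up theorem of OpenAI \cite{OAI}, in the form proved by Lei and Ren \cite{LR}.

\begin{cor}\label{cor}
Let $1\le q<\infty$.
\begin{enumerate}[(i)]
\item Suppose that, for $p=1$ and some $\varepsilon>0$, the implication \eqref{crit} holds for all suitable weak solutions with $f=0$. Then the unforced equations in $\R^3$ have a global smooth solution for every initial velocity in $\HH$.
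\item For every $m\in\mathbb N$ and $\varepsilon>0$ there are $f\in C_c^\infty(\R^3\times\R)$ and a suitable weak solution of \eqref{NS} in $Q(1)$ which is singular at $(0,0)$, although
\[
\|u\|_{L^{1,q}(Q(1))}+\|f\|_{C^m(\R^3\times\R)}\le\varepsilon .
\]
\end{enumerate}
\end{cor}

\begin{remark}
Thus a proof of \eqref{crit} in a range $2/p+3/q<2+\delta$, for any $\delta>0$, would be a proof of global regularity, and with small smooth forces such a result is false. An announcement of unforced blow-up by Alp\"oge and Buckmaster is reported in \cite{LR}. By (i), that result would disprove \eqref{crit} for $p=1$, $q<\infty$ and $f=0$. We do not use it.
\end{remark}

\begin{remark}
Our method needs the time exponent to be $1$. It does not decide \eqref{crit} for $1<p=q\le5/2$, and it does not make the pressure small. Some restriction on the exponents in Theorem \ref{dense} is necessary, since limits in $L^2(Q(1))$ solve the equations.
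\end{remark}

We now describe the proof and the earlier ideas in it. We use the return method of Coron \cite{Coron}; see also \cite{Glass,FI}. In this method a fast Euler flow is superposed on the solution, so that viscosity has no time to act and the vorticity is transported. The usual choice is a potential flow which replaces all the fluid in the domain. Such a flow cannot be small even in $L^1$, since every particle has to travel to the boundary.

We send instead a narrow pair of straight vortices through the ball. Its $L^{1,q}$ norm is independent of its speed and tends to zero with its width. The pair drags a very thin sheet of outside fluid behind it, which is the drift effect of Darwin \cite{Darwin}. We load this sheet with vorticity before it enters. Two observations make this sufficient. First, modulo gradients, every smooth field is a uniform limit of finite sums of vortex sheets. Second, the pair shears the vorticity already present by an unbounded amount, but in a gauge adapted to its stream function the velocity stays bounded and changes little in $L^q$. For Theorem \ref{glue}, the remaining error is removed by the local controllability theorem of Imanuvilov \cite{Im}. Small fast structures also appear in the linear examples of \cite{AD}, and as building blocks of weak solutions in \cite{BCK,NW}.

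Section \ref{sec2} collects the results that we quote and constructs the vortex pair. Proposition \ref{steer} is proved in Section \ref{sec3}. The theorems and the corollary are proved in Section \ref{sec4}.

\medskip
\noindent{\bf Notations:} We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $\PP$ for the Leray projection on $\R^3$. It is bounded on $L^q$ for $1<q<\infty$, maps $H^\infty$ into $\HH$, and preserves the curl. For a diffeomorphism $\Psi$ with Jacobian matrix $\nabla\Psi$, set $\Psi^*a=(\nabla\Psi)^T(a\circ\Psi)$. Then $\Psi^*\nabla\theta=\nabla(\theta\circ\Psi)$, and
\begin{equation}\label{pull}
\curl\Psi^*a=(\nabla\Psi)^{-1}(\curl a)\circ\Psi\qquad\text{if }\det\nabla\Psi=1.
\end{equation}
Constants $C$ may change between occurrences.

\section{Preliminaries}\label{sec2}

\begin{definition}
A pair $(u,\Pi)$ is a suitable weak solution in $Q(1)$ if $u\in L^{\infty,2}(Q(1))$, $\nabla u\in L^2(Q(1))$, $\Pi\in L^{3/2}(Q(1))$, the equations \eqref{NS} hold in distributions, and \eqref{lei} holds for all $0\le\phi\in C_c^\infty(Q(1))$.
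\end{definition}

Controlled solutions on adjacent intervals which agree at the common endpoint form a controlled solution on the union. Indeed, $g$ vanishes near that time, so the equation gives the same time derivatives on both sides.

The first lemma is the standard local theory in $L^q$; see \cite{Kato,Giga}.

\begin{lemma}\label{local}
Let $3<q<\infty$ and $K>0$. There are $h,C>0$, depending only on $q,K,f$, with the following property. If $u_0\in\HH$ and $\|u_0\|_q\le K$, then \eqref{NS} has a unique solution $u\in C^\infty([t_0,t_0+h];\HH)$ with $u(t_0)=u_0$. It satisfies
\begin{equation}\label{k1}
\|u(t_0+t)-e^{t\Delta}u_0\|_q\le Ct^{(q-3)/(2q)},\qquad 0\le t\le h.
\end{equation}
The difference $d$ of two such solutions satisfies
\begin{equation}\label{k2}
\|d(t_0+t)\|_q+t^{1/2}\|\nabla d(t_0+t)\|_q\le C\|d(t_0)\|_q,\qquad 0\le t\le h .
\end{equation}
\end{lemma}

The second is local exact controllability to trajectories.

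\begin{lemma}[\cite{Im}]\label{exact}
Let $\mathcal O$ be an open ball with closure in $B(3)$. Let $\hat U$ be a smooth solution of \eqref{NS} in $\overline{B(3)}\times[a,b]$, with a smooth force $\hat f$, which vanishes on $\partial B(3)$. If $y_0\in H^1_0(B(3))$ is divergence-free and close enough to $\hat U(a)$ in $H^1$, there are $g\in L^2(\mathcal O\times(a,b))$, extended by zero, and a solution $(y,\pi)$ with force $\hat f+g$ such that
\[
y_t,\ \nabla^2y,\ \nabla\pi\in L^2(B(3)\times(a,b)),\qquad y|_{\partial B(3)}=0,\qquad y(a)=y_0,\qquad y(b)=\hat U(b).
\]
Moreover, $y\to\hat U$ in $L^2(a,b;H^2(B(3)))$ as $y_0\to\hat U(a)$ in $H^1$.
\end{lemma}

The last assertion holds because $y-\hat U$ is obtained in \cite{Im} from the inverse mapping theorem for maps with surjective derivative. Lemma \ref{exact} is not needed for Proposition \ref{steer} or Theorem \ref{dense}. The next two lemmas are needed only for Corollary \ref{cor}.

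\begin{lemma}[\cite{OAI}; {\cite[Corollary 1.3]{LR}}]\label{blow}
There are $f\in C_c^\infty(\R^3\times(0,\infty))$ and a smooth solution $(U,P)$ of \eqref{NS} in $\R^3\times[0,1)$, supported in a fixed compact subset of $\R^3$, such that $U\in L^\infty(0,1;L^2)$, $\nabla U\in L^2(\R^3\times(0,1))$, and $\|U(t)\|_\infty\to\infty$ as $t\to1$.
\end{lemma}

\begin{lemma}[cf.\ \cite{FGT}]\label{fgt}
If $U\in C^\infty([-1,0);\HH)$ solves \eqref{NS}, then $\int_{-1}^0\|U\|_\infty\,dt<\infty$.
\end{lemma}

\begin{proof}
The function $Y=1+\|\nabla U\|_2^2$ is integrable by the energy identity, and $Y'+\|\Delta U\|_2^2\le CY^3$. Division by $Y^2$ shows that $Y^{-2}\|\Delta U\|_2^2$ is integrable. By Agmon's and Young's inequalities,
$\|U\|_\infty\le CY^{1/4}\|\Delta U\|_2^{1/2}\le C(Y+Y^{-2}\|\Delta U\|_2^2)$.
\end{proof}

Finally, we need a travelling vortex pair for the planar Euler equations. Such pairs are classical \cite{Nor}. We include a construction which gives exactly the properties used below.

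\begin{lemma}\label{pair}
There is $\psi\in C^\infty(\R^2)$, odd in $x_2$, such that $V=(\partial_2\psi,-\partial_1\psi)$ has the following properties.
\begin{enumerate}[(a)]
\item $\Delta\psi$ is supported in the unit disc, and $(V-e_1)\cdot\nabla\Delta\psi=0$.
\item $|\nabla^k\psi(x)|\le C_k(1+|x|)^{-1-k}$ for all $k\ge0$.
\item $V(\xi,0)=e_1$ for some $\xi\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(t)=\Lambda e^{-1/t}$ for $t>0$ and $F(t)=0$ for $t\le0$. Let $\phi_0(\varrho)$, $\varrho=|y|$, be the radial solution of $-\Delta\phi_0=F(\phi_0)$ in $\R^2$ with $\phi_0(0)=1$. Since $\varrho\phi_0'$ is negative and nonincreasing, $\phi_0$ decreases to $-\infty$. By scaling we choose $\Lambda>0$ so that $\phi_0(1)=0$.

Put $D=\{|y|\le2\}$, $N(y)=-\frac1{2\pi}\log|y|$ and $\bar z=(z_1,-z_2)$. For small $\mu$, consider the equation
\begin{equation}\label{ift}
\phi(y)-\int_D\big[N(y-z)-N(e_2+\mu(y-\bar z))\big]F(\phi(z))\,dz+cy_2+k=0,\qquad y\in D.
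\end{equation}
The unknowns are $c,k\in\R$ and $\phi\in C(D)$, even in $y_1$. The left side is a $C^1$ map of $(\phi,c,k,\mu)$. For $\mu=0$ there is a solution $(\phi_0,0,k_0)$, at which the derivative in $(\phi,c,k)$ is
\[
(\varphi,c,k)\longmapsto\varphi-N*(F'(\phi_0)\varphi)+cy_2+k .
\]
This operator has closed range, because the convolution term is compact.

We claim that it is onto. Let $\nu$ be a measure on $D$, even in $y_1$, which annihilates the range, and let $Z=N*\nu$. Then $\nu=F'(\phi_0)Z\,dy$, and the moments of $\nu$ of order zero and one vanish. Hence $Z$ is a smooth solution of $-\Delta Z=F'(\phi_0)Z$ in $\R^2$, with $Z=O(|y|^{-2})$. Its angular Fourier coefficients solve
\[
-Z_n''-\varrho^{-1}Z_n'+n^2\varrho^{-2}Z_n=F'(\phi_0)Z_n .
\]
For $|n|\le1$, the decay forces $Z_n=0$ on $\varrho>1$, hence everywhere. For $|n|\ge2$, we use that $Y=-\phi_0'>0$ solves the equation with $n=1$. The quotient $R=Z_n/Y$ tends to zero at $0$ and at $\infty$, and
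\[
(\varrho Y^2R')'=(n^2-1)\varrho^{-1}Y^2R .
\]
The maximum principle gives $R=0$. Thus $\nu=0$, which proves the claim.

The kernel of the derivative is finite-dimensional, so the implicit function theorem gives solutions of \eqref{ift} which tend to $(\phi_0,0,k_0)$ as $\mu\to0$. Take $\mu>0$ small. Then $\omega=F(\phi)$ vanishes for $3/2\le|y|\le2$, it is smooth by elliptic regularity, and $\Gamma=\int\omega$ is bounded away from zero. Define
\[
\psi(x)=\int_D\Big[N\Big(x-z-\frac{e_2}{2\mu}\Big)-N\Big(x-\bar z+\frac{e_2}{2\mu}\Big)\Big]\omega(z)\,dz .
\]
This function is odd in $x_2$ and satisfies (b). By \eqref{ift}, the function $\psi-cx_2$ differs by a constant from $\phi(x-e_2/(2\mu))$ on $D+e_2/(2\mu)$. So $\Delta\psi$ is a function of $\psi-cx_2$ there. By symmetry, $(V-ce_1)\cdot\nabla\Delta\psi=0$ in $\R^2$.

Differentiate \eqref{ift} in $y_2$, multiply by $\omega$ and integrate. The terms $\int\omega\,\partial_2\phi$ and $\int\omega\,\partial_2N*\omega$ vanish, and we obtain $c=\mu\Gamma/(2\pi)+O(\mu^2)$. The formula for $\psi$ gives $V_1(0)=2\mu\Gamma/\pi+O(\mu^2)$. Thus $V_1(0)>c>0$. On the line $x_2=0$ we have $V_2=0$, and $V_1\to0$ at infinity. Hence $V=ce_1$ at some point of this line. A change of amplitude and length scale gives (a)--(c).
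\end{proof}

\section{Proof of Proposition \ref{steer}}\label{sec3}

Throughout this section $2\le q<\infty$. We first reduce the proposition to a linear, inviscid problem.

\begin{definition}
Let $w_0,w_1\in\HH$. A \emph{fast path} from $w_0$ to $w_1$ is a pair $(W,w)$ on an interval $[0,S]$ with the following properties.
\begin{enumerate}[(1)]
\item $W\in C_c^\infty(\R^3\times(0,S))$ is divergence-free.
\item $w\in C^\infty([0,S];\HH)$ equals $w_0$ near $s=0$ and $w_1$ near $s=S$.
\item The fields
\[
E_0=W_s+W\cdot\nabla W,\qquad E_1=w_s+W\cdot\nabla w+w\cdot\nabla W-\Delta W
\]
are curl-free in $B(3/2)$ for every $s$.
\end{enumerate}
Its \emph{cost} is $\int_0^S\|W(s)\|_q\,ds$.
\end{definition}

Fast paths can be concatenated, and their costs add. If $\curl w_0=\curl w_1$ in $B(3/2)$, there is a fast path of cost zero from $w_0$ to $w_1$: take $W=0$ and $w=w_0+\kappa(s)(w_1-w_0)$ with a smooth step function $\kappa$. We call this path a \emph{reset}.

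\begin{lemma}\label{fast}
Let $(W,w)$ be a fast path from $w_0$ to $w_1$ of cost $\gamma$. For small $\delta>0$ there is a controlled solution on $[t_0,t_0+\delta S]$ with
\[
u(t_0)=w_0,\qquad \|u(t_0+\delta S)-w_1\|_q\le C\delta,\qquad \int_{t_0}^{t_0+\delta S}\|u\|_q\,dt\le\gamma+C\delta .
\]
The constant $C$ depends on the path and on $f$, but not on $\delta$.
\end{lemma}

\begin{proof}
In $B(3/2)$ write $E_i=\nabla\pi_i$ with $\pi_i(0,s)=0$. Choose $\chi_0\in C_c^\infty(B(3/2))$ equal to $1$ on $B(1)$, and put $\tilde E_i=E_i-\nabla(\chi_0\pi_i)$. Then $\PP\tilde E_i=\PP E_i$, and $\tilde E_i$ vanishes in $B(1)$ and near $s=0,S$. With $s=(t-t_0)/\delta$, use the control
\[
g=\delta^{-2}\tilde E_0(s)+\delta^{-1}\tilde E_1(s),
\]
and write the solution with initial value $w_0$ as $u=\delta^{-1}W(s)+w(s)+z(s)$. Then $z(0)=0$ and
\[
z_s+\PP(W\cdot\nabla z+z\cdot\nabla W)=\delta\,\big[\Delta(w+z)-\PP\big((w+z)\cdot\nabla(w+z)\big)+\PP f\big].
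\]
In the $H^3$ energy estimate the term $\delta\Delta z$ has the favourable sign. Therefore
\[
\frac d{ds}\|z\|_{H^3}\le C\|z\|_{H^3}+C\delta\,(1+\|z\|_{H^3}^2).
\]
For small $\delta$, Gronwall's inequality gives $\|z\|_{H^3}\le C\delta$ as long as the solution exists in $[0,S]$. Hence it exists and is smooth on the whole interval. The estimates follow from $H^3\subset L^q$ and $dt=\delta\,ds$.
\end{proof}

Since resets are free, only the class of a field modulo gradients near $B(3/2)$ matters. We measure it by the seminorm
\[
[a]=\inf\big\{\|a-\nabla\theta\|_{L^q(B(2))}:\ \theta\in C^\infty(\R^3)\big\}.
\]
Fix $\chi_1\in C_c^\infty(B(3))$ equal to $1$ on $B(2)$. The next lemma is the main step. It inserts one vortex sheet and almost preserves the field already present. The fields $a,a'$ in it need not be divergence-free.

\begin{lemma}\label{sheet}
Let $a\in C_c^\infty(B(3);\R^3)$, $\varphi\in C_c^\infty((-3,3)^2)$, $|\ell|\le3$ and $\eta>0$. There are a smooth probability density $\rho$ supported in $(\ell-\eta,\ell+\eta)$, a field $a'\in C_c^\infty(B(3);\R^3)$, and a fast path from $\PP a$ to $\PP a'$ of cost at most $\eta$, such that
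\begin{equation}\label{sheetest}
\big[a'-a-\varphi(x_1,x_3)\rho(x_2)e_2\big]\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the flow of the vortex pair.} Take $\psi$ from Lemma \ref{pair}. For small $r>0$, put
\[
\psi_r(x)=r\,\psi\Big(\frac{x_1}r,\frac{x_2-\ell}r\Big),\qquad V_r=\curl(\psi_re_3).
\]
Then $|V_r|\le M:=\sup|V|$. By Lemma \ref{pair}(b),
\begin{equation}\label{decay}
|\nabla^k\psi_r(x)|\le C_k\,r^2\,\big(r+|x_1|+|x_2-\ell|\big)^{-1-k}.
\end{equation}
We let the pair travel from $x_1=-6$ to $x_1=6$. Define volume-preserving diffeomorphisms $X_\sigma$ of $\R^3$ by
\[
\partial_\sigma X_\sigma=V_r(X_\sigma-\sigma e_1),\qquad X_6=\mathrm{id},\qquad -6\le\sigma\le6,
\]
and put $\Psi=X_{-6}$. Thus $\Psi(x)$ is the initial position of the particle which ends at $x$. We record four properties.

\begin{enumerate}[(i)]
\item The coordinate $x_3$ and the function $\lambda_\sigma(x)=x_2-\psi_r(x-\sigma e_1)$ are constant along trajectories, by direct differentiation. So $\Psi_3=x_3$ and $\lambda_{-6}\circ\Psi=\lambda_6$.
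\item If $x_2\ne\ell$, then $\Psi(x)\to x$ as $r\to0$. Indeed, the velocity is $O(r^2)$ in a fixed neighbourhood of $x$, by \eqref{decay}.
\item If $x_2=\ell$ and $x_1\le3$, then $\Psi_1(x)<-4$. Indeed, by oddness each line $\{x_2=\ell,\ x_3=\text{const}\}$ is invariant. By Lemma \ref{pair}(c), it contains the trajectory $x_1=\sigma+r\xi$. Trajectories on a line keep their order, so $\Psi_1(x)<-6+r\xi$.
\item A trajectory which ends in $B(2)$ never meets $\supp\curl V_r(\cdot-\sigma e_1)$. Indeed, this set is carried by the flow, by Lemma \ref{pair}(a), and it misses $B(2)$ when $\sigma=6$.
\end{enumerate}

\emph{Step 2: the effect on the given field.} We claim that
\begin{equation}\label{gauge}
[\Psi^*a-a]\to0\qquad\text{as }r\to0 .
\end{equation}
The proof uses no bound on $\nabla\Psi$. On $\Sigma=\{x_1>-5\}$ let $G(x)=(x_1,\lambda_{-6}(x),x_3)$. By \eqref{decay}, $G-\mathrm{id}$ and each of its derivatives are $O(r^2)$, uniformly on $\Sigma$. So $G$ is a diffeomorphism of $\Sigma$. Define $a^r$ by $G^*a^r=a$. Then $a^r\to a^0:=a$ in $C^1$, with supports in a fixed compact subset of $\{|x_1|<3\}$. For $r\ge0$ define $\theta_r,A_r,C_r$ by
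\[
\theta_r(x)=\int_{-5}^{x_1}a^r_1(y,x_2,x_3)\,dy,\qquad a^r-\nabla\theta_r=A_re_2+C_re_3 .
\]
These three functions vanish for $x_1\le-3$. The functions $A_r,C_r$ converge uniformly to the bounded continuous functions $A_0,C_0$. Applying $G^*$ gives
\[
a-\nabla(\theta_r\circ G)=(A_r\circ G)\nabla\lambda_{-6}+(C_r\circ G)\,e_3 .
\]
If the compositions with $G$ are extended by zero, they are smooth and this identity holds in $\R^3$. Now apply $\Psi^*$ and use (i):
\begin{equation}\label{key}
\Psi^*a-\nabla(\theta_r\circ G\circ\Psi)=(A_r\circ G\circ\Psi)\nabla\lambda_6+(C_r\circ G\circ\Psi)\,e_3 .
\end{equation}
In $B(2)$ we have $\nabla\lambda_6\to e_2$ uniformly. Hence the right side of \eqref{key} is bounded there, uniformly in $r$. By (ii), it converges almost everywhere to $A_0e_2+C_0e_3=a-\nabla\theta_0$. Since $q<\infty$, dominated convergence proves \eqref{gauge}.

\emph{Step 3: the fast flow.} Let $\sigma(s)$, $0\le s\le S$, be smooth and nondecreasing, equal to $-6$ near $0$ and to $6$ near $S$, with $\sigma'=1$ wherever $|\sigma|\le3$. Let $\chi_*\in C_c^\infty(\R^3)$ equal $1$ on $B(3+12M)$. Set
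\[
W(x,s)=\sigma'(s)\curl\big(\chi_*(x)\,\psi_r(x-\sigma(s)e_1)\,e_3\big).
\]
Since $V\in L^q(\R^2)$ and $|\psi_r|\le Cr$,
\[
\int_0^S\|W\|_q\,ds\le C(r^{2/q}+r).
\]
We now fix $r<1$ so small that this quantity and $[\Psi^*a-a]$ are at most $\eta$. In $B(2)$ we have
\[
E_0=\big(\sigma''V_r+(\sigma')^2(V_r-e_1)\cdot\nabla V_r\big)(x-\sigma e_1).
\]
The second term is curl-free by Lemma \ref{pair}(a). The first is nonzero only when $|\sigma|\ge3$, and then the vortices are outside $B(2)$. Thus $\curl E_0=0$ in $B(2)$.

\emph{Step 4: the sheet.} By (iii) and the continuity of $\Psi$, we can choose $\rho$ supported so close to $\ell$ that the field $b=\varphi(x_1,x_3)\rho(x_2)e_2$ satisfies $\Psi(\supp b)\subset\{x_1<-4\}$. Define $b_0\in C_c^\infty(\R^3;\R^3)$ by $\Psi^*b_0=b$. Then $b_0=0$ in $B(3)$, so a reset leads from $\PP a$ to $\PP(a+b_0)$.

Next let $w\in C^\infty([0,S];\HH)$ solve the linear problem
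\[
w_s+\PP(W\cdot\nabla w+w\cdot\nabla W)=\Delta W,\qquad w(0)=\PP(a+b_0),
\]
which is well posed in every $H^k$ by the usual energy estimates. Then $E_1$ is a gradient, and $w$ is constant near both endpoints. So $(W,w)$ is a fast path. The vorticities $\zeta=\curl w$ and $\Omega=\curl W$ satisfy
\[
\zeta_s+W\cdot\nabla\zeta-\zeta\cdot\nabla W=\Delta\Omega-w\cdot\nabla\Omega+\Omega\cdot\nabla w .
\]
For $x\in B(2)$, the curve $X_{\sigma(s)}(x)$ stays in $B(2+12M)$, so it is a trajectory of $W$. By (iv), the right side vanishes along it. Cauchy's formula and \eqref{pull} give
\[
\zeta(\cdot,S)=(\nabla\Psi)^{-1}\zeta(\cdot,0)\circ\Psi=\curl(\Psi^*a+b)\qquad\text{in }B(2).
\]
Put $a'=\chi_1(\Psi^*a+b)$. A second reset leads from $w(S)$ to $\PP a'$. Finally, $[a'-a-b]=[\Psi^*a-a]\le\eta$, which is \eqref{sheetest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{steer}]
Put $a=\chi_1u_0$ and $d=\chi_1(u_1-u_0)$. A reset leads from $u_0$ to $\PP a$.

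We approximate $d$ by sheets. For $n\in\mathbb N$ and $1\le j\le n$, let
\[
\ell_j=-3+\frac{6j}n,\qquad \varphi_j(x_1,x_3)=\frac6n\,d_2(x_1,\ell_j,x_3).
\]
Let $\rho_j$ be any smooth probability densities supported in $(\ell_j-1/n,\ell_j+1/n)$. Put
\[
R=d_2-\sum_j\varphi_j\rho_j,\qquad \theta(x)=\int_{-\infty}^{x_2}R(x_1,y,x_3)\,dy .
\]
Then $Re_2-\nabla\theta=-(\partial_1\theta,0,\partial_3\theta)$. For $i=1,3$, the function $\partial_i\theta$ is the difference between $\int_{-\infty}^{x_2}\partial_id_2\,dy$ and a Riemann sum for it of mesh $6/n$, with at most one incomplete term. Therefore
\begin{equation}\label{riemann}
\Big[d_2e_2-\sum_j\varphi_j\rho_je_2\Big]\le\frac Cn\|d\|_{C^2},
\end{equation}
with $C$ independent of the $\rho_j$.

Apply Lemma \ref{sheet} successively for $j=1,\dots,n$, with $(\varphi,\ell)=(\varphi_j,\ell_j)$ and tolerance $n^{-2}$. At each step the input field is the output of the preceding step. Then treat $d_3$ and $d_1$ in the same way, after cyclic permutations of the coordinates. We obtain a fast path of cost at most $3/n$ from $u_0$ to a field $\PP a_*$. Since $a+d=u_1$ in $B(2)$, the estimates \eqref{sheetest} and \eqref{riemann} give $[a_*-u_1]\le C/n$.

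Choose $\theta_*$ with $\|a_*-u_1-\nabla\theta_*\|_{L^q(B(2))}\le C/n$, and $\chi_2\in C_c^\infty(B(2))$ equal to $1$ on $B(3/2)$. The field
\[
w_1=u_1+\PP\big(\chi_2(a_*-u_1-\nabla\theta_*)\big)
\]
has the same curl as $\PP a_*$ in $B(3/2)$, and $\|w_1-u_1\|_q\le C/n$. A last reset completes a fast path from $u_0$ to $w_1$ of cost at most $3/n$. We fix $n$ large and then apply Lemma \ref{fast} with $\delta=\tau/S$.
\end{proof}

\section{Induction in time and proofs of the main results}\label{sec4}

We alternate the fast steering of Proposition \ref{steer} with short periods of free evolution.

\begin{prop}\label{track}
Let $3<q<\infty$, $-1<T\le0$ and $\eta>0$. Let $v\in C_c^\infty(\R^3\times\R)$ be divergence-free. There is a controlled solution on $[-1,T]$ with $u(-1)=0$ and $\int_{-1}^T\|u-v\|_q\,dt\le\eta$.
\end{prop}

\begin{proof}
Let $K=1+\sup_t\|v(t)\|_q$ and $0<\beta<1$. Divide $[-1,T]$ into intervals $[t_j,t_{j+1}]$ of equal length $h'$. Take $h'$ so small that Lemma \ref{local} applies on these intervals, that the right side of \eqref{k1} is at most $\beta$ for $t\le h'$, and that
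\[
\|e^{s\Delta}v(t_j)-v(t)\|_q\le\beta\qquad\text{for }0\le s\le h',\quad t_j\le t\le t_{j+1}.
\]
Suppose that $u$ has been constructed up to time $t_j$. By Proposition \ref{steer}, we can continue it for a time $\tau_j<\beta h'$ so that
\[
\|u(t_j+\tau_j)-v(t_j)\|_q+\int_{t_j}^{t_j+\tau_j}\|u\|_q\,dt\le\beta h' .
\]
In particular $\|u(t_j+\tau_j)\|_q\le K$. By Lemma \ref{local}, the solution continues up to $t_{j+1}$ with $g=0$. Since $e^{s\Delta}$ is a contraction in $L^q$, we have $\|u(t)-v(t)\|_q\le3\beta$ on $[t_j+\tau_j,t_{j+1}]$. Hence
\[
\int_{t_j}^{t_{j+1}}\|u-v\|_q\,dt\le(K+4)\beta h' .
\]
We sum over $j$ and take $\beta\le\eta/(K+4)$.
\end{proof}

Recall that a smooth divergence-free field $v$ in a ball about the origin is the curl of
\begin{equation}\label{potential}
A(x)=\int_0^1v(sx)\times sx\,ds .
\end{equation}

\begin{proof}[Proof of Theorem \ref{dense}]
The fields $v(\kappa x,t)$ converge to $v$ in $L^{1,q}(Q(1))$ as $\kappa\uparrow1$. We extend them by zero in time and mollify. Thus we may assume that $v$ is smooth and divergence-free in $B(R)\times\R$ for some $R>1$, with compact support in time. After cutting off the potential \eqref{potential} outside $B(1)$, we may assume that $v\in C_c^\infty(\R^3\times\R)$. By H\"older's inequality it is now enough to treat $q>3$. Apply Proposition \ref{track} with $T=0$, and restrict the solution to $\overline{Q(1)}$.
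\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
We may assume that $q>3$. Let $A$ be the potential \eqref{potential} of $U$, and let $\chi_2\in C_c^\infty(B(2))$ equal $1$ on $B(3/2)$. The pair
\[
\hat U=\curl(\chi_2A),\qquad \hat P=\chi_2P
\]
solves \eqref{NS} in $\R^3\times(-1,0)$ with a smooth force $\hat f$ supported in $B(2)$. In $B(1)$ we have $\hat U=U$ and $\hat f=f$. We use these fields only for $t$ near $t_*$, where all their derivatives are bounded. Let $K-1$ bound $\|\hat U(t)\|_q$ there.

Fix $-1<t_1<t_2<t_*$ so close together that $K(t_*-t_1)\le\eta/4$ and that Lemma \ref{local}, for the force $\hat f$ and the bound $K$, applies on $[t_1,t_*]$. Let $\beta>0$ be small. We define $u$ on five consecutive intervals.

\emph{On $[-1,t_1]$}, use Proposition \ref{track} with $v=0$, so that $\int_{-1}^{t_1}\|u\|_q\,dt\le\eta/4$.

\emph{On $[t_1,t_1+\tau]$}, use Proposition \ref{steer} with the target $\hat U(t_1)$. We can take $\tau<(t_2-t_1)/2$ so small that
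\[
\|u(t_1+\tau)-\hat U(t_1+\tau)\|_q+\int_{t_1}^{t_1+\tau}\|u\|_q\,dt\le\beta .
\]

\emph{On $[t_1+\tau,t_2]$}, solve \eqref{NS} in $\R^3$ with the force $\hat f$. By \eqref{k2}, we have $\|u-\hat U\|_q\le C\beta$ on this interval, and $d=u(t_2)-\hat U(t_2)$ satisfies $\|d\|_{H^1(B(2))}\le C\beta$. Here $C$ is independent of $\beta$ and $\tau$.

\emph{On $[t_2,t_*]$}, we remove this error. The function $\nabla\chi_2\cdot d$ has mean zero in the annulus $\{1<|x|<2\}$. By Bogovskii's theorem it is the divergence of a field $d'$ in $H^1_0$ of the annulus, with $\|d'\|_{H^1}\le C\beta$. Then
\[
y_0=\hat U(t_2)+\chi_2d-d'
\]
is divergence-free, belongs to $H^1_0(B(3))$, and equals $u(t_2)$ in $B(1)$. Also $\|y_0-\hat U(t_2)\|_{H^1}\le C\beta$. Apply Lemma \ref{exact} on $[t_2,t_*]$, with $\mathcal O$ disjoint from $B(2)$, and put $u=y$. Then $u(t_*)=U(t_*)$ in $B(1)$. Since $H^2\subset L^\infty$, we have $\int_{t_2}^{t_*}\|u-\hat U\|_{L^q(B(1))}\,dt\to0$ as $\beta\to0$.

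\emph{On $[t_*,0)$}, put $(u,\Pi)=(U,P)$.

In $B(1)$ the five pieces agree at the junctions, and each solves \eqref{NS} with the force $f$. For small $\beta$, the estimates above give $\int_{-1}^{t_*}\|u\|_{L^q(B(1))}\,dt\le\eta$. For $t<t_*$, normalize the pressure to have mean zero in $B(1)$. For each $t'<0$, the functions $u$, $u_t$, $\nabla^2u$, $\Pi$ and $\nabla\Pi$ belong to $L^2(B(1)\times(-1,t'))$. So we may multiply the equation by $2u\phi$, which gives equality in \eqref{lei}. The required integrability up to $t=0$ is inherited from $(U,P)$. Hence $(u,\Pi)$ is suitable in $Q(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose first that $U\in C^\infty([-1,0);\HH)$ solves \eqref{NS} with some $f\in C_c^\infty$ and is singular at $(0,0)$. By the energy identity and the Calder\'on--Zygmund estimate for the pressure, it is suitable in $Q(1)$. By Lemma \ref{fgt} there is $t_*<0$ with
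\[
\int_{t_*}^0\|U\|_{L^q(B(1))}\,dt\le\varepsilon/4 .
\]
Theorem \ref{glue} with $\eta=\varepsilon/4$ gives a suitable weak solution $u$ with the same force and $\|u\|_{L^{1,q}(Q(1))}\le\varepsilon/2$. It coincides with $U$ for $t>t_*$, so it is singular at $(0,0)$.

(i) Suppose that an unforced solution with initial velocity in $\HH$ has a finite maximal time of smoothness $T$. It is then unbounded as $t\to T$. Its velocity lies in $L^3(\R^3\times(0,T))$ and its pressure in $L^{3/2}(\R^3\times(0,T))$. By the criterion of \cite{CKN,Lin}, it is therefore bounded outside a large ball for $t$ near $T$. So it has a singular point at time $T$. After a translation and a rescaling, we obtain a solution $U$ as above with $f=0$. The corresponding $u$ contradicts \eqref{crit}.

(ii) The solution of Lemma \ref{blow} is unbounded and has compact support, so it has a singular point at time $1$. Translate this point to $(0,0)$. For small $\kappa>0$, the field $\kappa U(\kappa x,\kappa^2t)$ is a solution as above. Its force $\kappa^3f(\kappa x,\kappa^2t)$ has $C^m$ norm at most $C\kappa^3\le\varepsilon/2$. The corresponding $u$ has the required properties.
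\end{proof}

\end{document}
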